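# Commensurizer growth by direct counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the growth theorems of Avni, Lim and Nevo for uniform tree lattices, for arithmetic lattices in $\mathrm{PGL}_2$, and for the Heisenberg group. For trees we switch between two covering maps, which also gives the sharp constant for torsion-free lattices. The tree theorem needs the automorphism group to be non-discrete, and we give a counterexample without this hypothesis. For $\mathrm{PGL}_2$, an average over ideals replaces zeta functions and Tauberian theorems.

## 1. Results and previous work

Let $\Gamma$ be a lattice in a locally compact group $G$, and write $\Gamma^g=g^{-1}\Gamma g$. The *commensurizer growth* $c_{\le n}(\Gamma,G)$ counts the elements $g$ that commensurate $\Gamma$ and satisfy $[\Gamma:\Gamma\cap\Gamma^g]\le n$, modulo the normalizer $N_G(\Gamma)$. Equivalently, it counts the corresponding conjugates $\Gamma^g$.

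We write $f\asymp h$ if $f/h$ lies between two positive constants for all large arguments. Constants may depend on $\Gamma$ and $G$.

**Theorem A.** *Let $T$ be a locally finite tree with all degrees at least $2$, and let $\Gamma$ be a uniform lattice in $G=\mathrm{Aut}(T)$. If $G$ is discrete, then $c_{\le n}(\Gamma,G)$ is bounded. Otherwise*
$$\log c_{\le n}(\Gamma,G)\asymp n\log n .$$
*If $G$ is non-discrete and $\Gamma$ is torsion-free, hence free of some rank $r$, then*
$$\log c_{\le n}(\Gamma,G)=(r-1)\,n\log n+O(n).$$

**Theorem B.** *Let $F$ be a local field of any characteristic, and let $\Gamma$ be an arithmetic lattice in $\mathrm{PGL}_2(F)$. Then $c_{\le n}(\Gamma,\mathrm{PGL}_2(F))\asymp n^2$.*

**Theorem C.** *For the three-dimensional Heisenberg group $\mathrm H$,*
$$c_{\le n}(\mathrm H(\mathbb Z),\mathrm H(\mathbb R))=\frac{n^3}{3\zeta(3)}+O(n^2).$$

### Previous work

These correspond to Theorems 1.3, 1.2 and 1.1 of Avni, Lim and Nevo [ALN], who call the tree and $\mathrm{PGL}_2$ cases their two main examples. I know of no other proofs. The later papers [BS, BKS] study a different count, that of all commensurable subgroups. Comparisons below refer to the arXiv text of [ALN]; I have not consulted the journal version.

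Theorem 1.3 of [ALN] asserts $\log c_{\le n}\asymp n\log n$ whenever all degrees are at least $3$, without assuming that $G$ is non-discrete. In that form it is false (§3.4). Theorem A proves the assertion in every case in which it holds.

### What is new

* **Trees.** The argument in [ALN] uses a classification by minimal twin covers, the Bass–Kulkarni commensurability theorem [BK], subgroup growth asymptotics, covers of prime degree, and bounds on graph automorphism groups. We use none of these. Our lower bound comes from one explicit injection of a family of subgroups into the set of covering maps. It gives the leading constant $r-1$, where the estimates stated in [ALN] have constants about $(r-1)/2$ and $2(r-1)$.
* **$\mathrm{PGL}_2$.** Like [ALN], we use strong approximation, and the same local indices appear. We then bound a single sum over ideals by averaging. This removes the commensurizer zeta function, its Euler product and meromorphic continuation, the comparison of global and adelic growth, and the Tauberian theorem.
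* **The Heisenberg group.** One Möbius inversion replaces the $p$-adic computation and the Tauberian theorem, and gives an error term.

No result of [ALN] is assumed. The external inputs are textbook facts, stated where they are used.

## 2. Counting cosets

Put $d_\Gamma(g)=[\Gamma:\Gamma\cap\Gamma^g]$. This is the size of the orbit of the coset $\Gamma g$ under right multiplication by $\Gamma$. If it is finite, then $\Gamma\cap\Gamma^g$ is a lattice, so it also has finite index in the discrete group $\Gamma^g$, and $g$ commensurates $\Gamma$. Define
$$b_\Gamma(n)=\#\{\Gamma g\in\Gamma\backslash G:\ d_\Gamma(g)\le n\}.$$
Then $b_\Gamma(n)=[N_G(\Gamma):\Gamma]\,c_{\le n}(\Gamma,G)$ and $[N_G(\Gamma):\Gamma]\le b_\Gamma(1)$. Our upper bounds will show that $b_\Gamma(1)$ is finite. So it suffices to prove Theorems A and B for $b_\Gamma$.

**Lemma 1.** *If $\Lambda\le\Gamma$ has finite index $t$, then $b_\Gamma(n)\le b_\Lambda(tn)$ and $b_\Lambda(n)\le t\,b_\Gamma(tn)$.*

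*Proof.* Each coset of $\Gamma$ consists of $t$ cosets of $\Lambda$. Moreover,
$$d_\Gamma(g)\le[\Gamma:\Lambda\cap\Lambda^g]=t\,d_\Lambda(g)$$
and
$$d_\Lambda(g)=[\Lambda:\Lambda\cap\Gamma^g]\,[\Lambda\cap\Gamma^g:\Lambda\cap\Lambda^g]\le d_\Gamma(g)\,t.\qquad\square$$

Thus the estimates $b_\Gamma(n)\asymp n^2$ and $\log b_\Gamma(n)\asymp n\log n$ both pass between commensurable lattices.

## 3. Trees: proof of Theorem A

If $G$ is discrete, then $c_{\le n}\le[G:\Gamma]<\infty$. Assume that $G$ is non-discrete.

A group acting on a tree with finite stabilizers and finite quotient has a free subgroup of finite index [Se, II.2.6]. By Lemma 1 we may therefore assume that $\Gamma$ is torsion-free. It then acts freely and without inversions, and $\pi:T\to Y=\Gamma\backslash T$ is the universal covering of a finite graph. The rank $r$ of $\Gamma$ is at least $2$, since otherwise $T$ would be a line and $G$ would be discrete.

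Edges are directed, and $\bar e\ne e$ is the reverse of $e$. The *star* $\mathrm{St}(u)$ is the set of edges leaving $u$. A *covering* is a graph morphism that maps stars bijectively to stars.

By uniqueness of the universal covering, $\Gamma g\mapsto\pi g$ is a bijection from $\Gamma\backslash G$ to the set of coverings $T\to Y$. This is the dictionary used in [LMZ, ALN]. It gives:

> $b_\Gamma(n)$ is the number of coverings $T\to Y$ that are invariant under some subgroup of $\Gamma$ of index at most $n$.

### 3.1. Upper bound

Let $Y$ have $E$ edges. There are $(m!)^r$ actions of $\Gamma$ on $\{1,\dots,m\}$, and each subgroup of index $m$ is the stabilizer of $1$ in $(m-1)!$ of them. So there are at most $m\,(m!)^{r-1}$ such subgroups. Each has $mE$ orbits of edges in $T$, and hence at most $E^{mE}$ invariant coverings. Therefore
$$b_\Gamma(n)\le n^2\,(n!)^{r-1}E^{nE}.\tag{1}$$

### 3.2. A second covering

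The following lemma also follows from Liu's density theorem [Li]. We prove it directly, by a matching argument of the kind used for Leighton's theorem [Le, Wo].

**Lemma 2.** *There is a covering $\tau:T\to Y$, invariant under a finite-index subgroup $\Lambda\le\Gamma$, that agrees with $\pi$ on some edge but not on every edge.*

*Proof.* Colour the edges of $T$ by their $G$-orbits. This colouring descends to $Y$. Let $[e]$ be the set of edges of $Y$ with the colour of $e$. Reversal is a bijection $[e]\to[\bar e]$.

A *tile* at a vertex $u$ of $Y$ is a colour-preserving bijection from $\mathrm{St}(u)$ onto a star of $Y$. Let $e\in\mathrm{St}(u)$ and $f\in[e]$. An automorphism of $T$ carrying a lift of $e$ to a lift of $f$ induces a tile with $e\mapsto f$. All such tiles arise from this one by precomposing with the colour-preserving permutations of $\mathrm{St}(u)$ that fix $e$. So their number does not depend on $f\in[e]$.

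Choose a positive integer $M$ divisible by the number of tiles at each vertex. For every $u$, take $M$ tiles at $u$, using each tile equally often. Regard each chosen tile $\phi$ as a vertex, with one outgoing edge labelled $(e,\phi(e))$ for each $e\in\mathrm{St}(u)$. A label $(e,f)$ with $f\in[e]$ occurs exactly $M/|[e]|$ times, and so does $(\bar e,\bar f)$. Pair off the edges with these two labels as reverses of one another. The result is a finite graph, and the two coordinates of the labels define coverings $p,q$ from it to $Y$.

Since $G$ is non-discrete, some $g\ne1$ fixes an edge of $T$. As $T$ is connected, there is a star in which $g$ fixes one edge and moves another. So some tile fixes one edge and moves another. Let $X$ be a component of our graph containing a copy of that tile, and choose a covering $\xi:T\to X$ with $p\xi=\pi$. Take $\tau=q\xi$, and let $\Lambda$ be the deck group of $\xi$. $\square$

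### 3.3. Lower bound

Take $\tau$ and $\Lambda$ from Lemma 2, and choose edges $e,f$ of $T$ with
$$\tau(e)=\pi(e),\qquad \tau(f)\ne\pi(f).$$
Delete from $T$ all $\Lambda$-translates of $e$ and $\bar e$, and call the remaining components *pieces*. The maps $\pi$ and $\tau$ agree on all deleted edges. Hence **we may choose $\pi$ or $\tau$ independently on each piece, and the result is a covering $T\to Y$**, because on every star it coincides with $\pi$ or with $\tau$.

Let $P$ be the piece containing $f$, and let $L$ be its stabilizer in $\Lambda$. For a subgroup $H$ with $L\le H\le\Lambda$, define
$$\sigma_H=\begin{cases}\tau&\text{on the pieces }hP,\ h\in H,\\ \pi&\text{elsewhere.}\end{cases}$$
This covering is $H$-invariant. It also determines $H$, because
$$\{\lambda\in\Lambda:\ \sigma_H(\lambda f)\ne\pi(f)\}=HL=H.$$
It remains to exhibit many such subgroups $H$.

First, $L\ne\Lambda$. Indeed, $T$ has no leaves, so the distance to the proper subtree $P$ is unbounded, whereas $\Lambda$ has finitely many orbits of vertices. Next, $L\backslash P$ is a connected subgraph of $\Lambda\backslash T$. Extending a spanning tree of the former to one of the latter gives a free basis $x_1,\dots,x_s$ of $\Lambda$, a proper subset of which generates $L$. Say $L\le\langle x_2,\dots,x_s\rangle$.

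Let $x_1$ act on $\mathbb Z/m$ by adding $1$, and let $x_2,\dots,x_s$ act by arbitrary permutations fixing $0$. The stabilizer $H$ of $0$ contains $L$ and has index $m$ in $\Lambda$. It determines the permutations, since $x_j(i)=i'$ if and only if $x_1^{-i'}x_jx_1^{i}\in H$. We obtain $((m-1)!)^{s-1}$ distinct subgroups.

With $t=[\Gamma:\Lambda]$, Euler characteristics give $s-1=t(r-1)$. Hence
$$b_\Gamma(tm)\ge((m-1)!)^{t(r-1)}.\tag{2}$$
Take $m=\lfloor n/t\rfloor$. Since $\log m!=m\log m+O(m)$, the bounds (1) and (2) give
$$\log b_\Gamma(n)=(r-1)\,n\log n+O(n).$$
This proves Theorem A. $\square$

### 3.4. Non-discreteness cannot be omitted

Trees with discrete automorphism group are studied in [BT]. Here is an explicit one with all degrees at least $3$.

Let $Y$ be the complete graph on $\{1,\dots,7\}$ with the edges $12,23,34,45,56,24$ removed.

| vertex | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
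|---|---|---|---|---|---|---|---|
| degree | 5 | 3 | 4 | 3 | 4 | 5 | 6 |
| sum of the neighbours' degrees | 22 | 15 | 20 | 16 | 18 | 21 | 24 |

The entries of the last row are distinct, and this quantity is preserved by automorphisms of the universal cover $T$. So every automorphism of $T$ preserves the projection to $Y$ on vertices. It does so on edges too, since $Y$ is simple. Thus $\mathrm{Aut}(T)$ equals the deck group $\Gamma$, and $c_{\le n}(\Gamma,\mathrm{Aut}(T))=1$ for all $n$.

## 4. Arithmetic lattices: proof of Theorem B

### 4.1. Setting and classical facts

Let $k$ be a global field with a place $v$ such that $k_v=F$. Let $B$ be a quaternion algebra over $k$, possibly $M_2(k)$, that is split at $v$ and ramified at every archimedean place other than $v$. Identify $B\otimes_kF$ with $M_2(F)$.

Let $S$ consist of $v$ and the ramified places, let $R$ be the ring of $S$-integers, and let $\mathcal O$ be a maximal $R$-order in $B$. For each nonzero prime $\mathfrak p$ of $R$, identify the completion $\mathcal O_{\mathfrak p}$ with $M_2(R_{\mathfrak p})$. Put
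$$C=B^\times/k^\times\le\mathrm{PGL}_2(F),\qquad \Gamma=\{g\in C:\ g\in\mathrm{PGL}_2(R_{\mathfrak p})\text{ for all }\mathfrak p\}.$$
The arithmetic lattices of $\mathrm{PGL}_2(F)$ are the groups commensurable with such a $\Gamma$. No condition is needed at the ramified places, where the projective group is compact. By Lemma 1 it suffices to treat $\Gamma$ itself.

Write $B^1$ and $\mathcal O^1$ for the groups of elements of reduced norm $1$. Ideals are nonzero ideals of $R$, and $|\mathfrak a|=\#(R/\mathfrak a)$ is the norm. An element of $k^\times$ is *totally positive* if it is positive at every real place. We use three classical facts.

1. **Strong approximation** [Vi, III.4.3]. The group $B^1$ is dense in the restricted product $\prod'_{\mathfrak p}\mathrm{SL}_2(k_{\mathfrak p})$. Hence $\mathcal O^1$ is dense in the open subgroup $K=\prod_{\mathfrak p}\mathrm{SL}_2(R_{\mathfrak p})$.
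2. **The norm theorem** [Vi, III.4.1]. Every totally positive element of $k^\times$ is a reduced norm from $B^\times$.
3. **Counting ideals.** The number $I(x)$ of ideals of norm at most $x$ satisfies $I(x)\asymp x$, and the narrow class group of $R$ is finite.

For Fact 3, see [La, Ch. VI] and [Ro, Ch. 5]. A number field has $\sim cx$ integral ideals of norm at most $x$, and a function field with constant field $\mathbb F_q$ has $\sim cq^m$ effective divisors of degree $m$. Omitting a prime of norm $Q$ multiplies $c>0$ by $1-1/Q$.

Let $\mathcal P$ be the set of ideals with a totally positive generator. Fix an ideal in each narrow class. Multiplying an ideal by the representative of its inverse class is a bounded-to-one map into $\mathcal P$, and it increases norms by a bounded factor. So
$$\#\{\mathfrak a\in\mathcal P:\ |\mathfrak a|\le x\}\asymp x.\tag{3}$$

### 4.2. The commensurizer

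The next lemma is well known. We include a proof valid in every characteristic.

**Lemma 3.** *If $d_\Gamma(g)<\infty$, then $g\in C$.*

*Proof.* Lift $g$ to $\mathrm{GL}_2(F)$. Let $\Delta\le\mathcal O^1$ be the preimage of $\Gamma\cap\Gamma^g$. It has finite index, and $g\Delta g^{-1}\subset F^\times B^\times$. Let $A\subset B$ be the $k$-algebra generated by the group commutators of $\Delta$. Scalars cancel in commutators, so $gAg^{-1}\subset B$.

Fix $\mathfrak p$. By Fact 1, the closure of $\Delta$ has finite index in $\mathrm{SL}_2(R_{\mathfrak p})$. It therefore contains a non-scalar diagonal matrix, and nontrivial upper and lower unitriangular matrices. The commutators of the first with the other two are again nontrivial upper and lower unitriangular matrices. They lie in the closed subalgebra $A\otimes k_{\mathfrak p}$ and generate $M_2(k_{\mathfrak p})$. Hence $A=B$.

Thus $g$ normalizes $B$. By the Skolem–Noether theorem, $g\in F^\times B^\times$. $\square$

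### 4.3. A sum over ideals

Put
$$\psi(\mathfrak a)=|\mathfrak a|\prod_{\mathfrak p\mid\mathfrak a}\bigl(1+|\mathfrak p|^{-1}\bigr).$$

**Lemma 4.** *There is a set of ideals $\mathcal A\supset\mathcal P$ such that, for all $n$,*
$$b_\Gamma(n)=\sum_{\mathfrak a\in\mathcal A,\ \psi(\mathfrak a)\le n}\psi(\mathfrak a).\tag{4}$$

*Proof.* Recall the Bruhat–Tits tree of $\mathrm{PGL}_2(k_{\mathfrak p})$ [Se, II.1]. Its base vertex $o_{\mathfrak p}$ has stabilizer $\mathrm{PGL}_2(R_{\mathfrak p})$. The sphere of radius $j\ge1$ about $o_{\mathfrak p}$ is $\mathbb P^1(R/\mathfrak p^j)$. It has $\psi(\mathfrak p^j)$ points, and $\mathrm{SL}_2(R_{\mathfrak p})$ acts transitively on it.

The group $C$ acts on the set of families $(x_{\mathfrak p})$ of vertices with $x_{\mathfrak p}=o_{\mathfrak p}$ for almost all $\mathfrak p$. The stabilizer of $o=(o_{\mathfrak p})$ is $\Gamma$. Partition this set into the spheres
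$$\Sigma_{\mathfrak a}=\Bigl\{(x_{\mathfrak p}):\ \prod_{\mathfrak p}\mathfrak p^{\operatorname{dist}(o_{\mathfrak p},x_{\mathfrak p})}=\mathfrak a\Bigr\},\qquad \#\Sigma_{\mathfrak a}=\psi(\mathfrak a).$$
The group $\Gamma$ preserves each sphere. The group $K$ is transitive on each, and hence so is its dense subgroup $\mathcal O^1$. So the spheres are exactly the $\Gamma$-orbits.

The map $\Gamma g\mapsto g^{-1}o$ identifies $\Gamma\backslash C$ with $Co$, and $d_\Gamma(g)$ is the size of the $\Gamma$-orbit of $g^{-1}o$. With Lemma 3, this gives (4) for $\mathcal A=\{\mathfrak a:\Sigma_{\mathfrak a}\subset Co\}$.

Finally, let $\mathfrak a=aR$ with $a$ totally positive. Put $h=(\operatorname{diag}(a,1))_{\mathfrak p}$, so that $ho\in\Sigma_{\mathfrak a}$. By Fact 2, some $\beta\in B^\times$ has reduced norm $a$. Then $\beta^{-1}h$ has determinant $1$ at every $\mathfrak p$, so it lies in $B^1K$ by Fact 1. Hence $ho\in Co$, and $\mathfrak a\in\mathcal A$. $\square$

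### 4.4. Estimating the sum

Since $\psi(\mathfrak a)\ge|\mathfrak a|$, formula (4) gives the upper bound
$$b_\Gamma(n)\le n\,I(n)=O(n^2).$$

For the lower bound, note that $\psi(\mathfrak a)\le\sum_{\mathfrak d\mid\mathfrak a}|\mathfrak a|/|\mathfrak d|$. Therefore
$$\sum_{|\mathfrak a|\le x}\psi(\mathfrak a)\ \le\ \sum_{\mathfrak d}\frac{x}{|\mathfrak d|}\,I\!\left(\frac{x}{|\mathfrak d|}\right)=O\Bigl(x^2\sum_{\mathfrak d}|\mathfrak d|^{-2}\Bigr)=O(x^2),$$
where the last series converges because $I(x)=O(x)$.

By (3), the average of $\psi$ over the ideals in $\mathcal P$ of norm at most $x$ is then at most $Dx$, for a constant $D$. At least half of these ideals have $\psi\le2Dx$. Taking $x=n/(2D)$, we find $\delta>0$ such that, for large $n$, at least $\delta n$ ideals in $\mathcal P$ have $\psi\le n$.

For a small fixed $\varepsilon>0$, at most $I(\varepsilon n)\le\delta n/2$ of them have $\psi\le\varepsilon n$. The others contribute at least $\varepsilon\delta n^2/2$ to (4). This proves Theorem B. $\square$

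## 5. The Heisenberg group: proof of Theorem C

Write $(x,y,z)$ for the upper unitriangular $3\times3$ matrix with superdiagonal entries $x,y$ and corner entry $z$. Let $\Gamma=\mathrm H(\mathbb Z)$. For $g=(\alpha,\beta,\gamma)\in\mathrm H(\mathbb R)$,
$$g^{-1}(x,y,z)\,g=(x,\ y,\ z+\beta x-\alpha y).$$
So the conjugates $\Gamma^g$ correspond bijectively to the points $(\alpha,\beta)\in(\mathbb R/\mathbb Z)^2$.

The group $\Gamma\cap\Gamma^g$ is the kernel of the homomorphism $\Gamma\to\mathbb R/\mathbb Z$ given by $(x,y,z)\mapsto\beta x-\alpha y$. Its index is therefore the order of $(\alpha,\beta)$. Exactly $m^2$ points have order dividing $m$, so $\sum_{dj=m}\mu(d)j^2$ points have order $m$, by Möbius inversion. Hence
$$c_{\le n}=\sum_{d\le n}\mu(d)\sum_{j\le n/d}j^2=\sum_{d\le n}\mu(d)\left(\frac{n^3}{3d^3}+O\Bigl(\frac{n^2}{d^2}\Bigr)\right)=\frac{n^3}{3\zeta(3)}+O(n^2).\qquad\square$$
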